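\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hv}{\overrightarrow H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Collapse of monotone Lagrangian tori]
{Collapse of monotone Lagrangian tori under the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monotone Lagrangian torus in $\C^2$ of entropy less than $2$ flows smoothly until its holomorphic disks vanish, and then collapses at the type-1 rate to a point or to a simple closed curve. No symmetry is assumed, and the constant $2$ is sharp. Without any entropy bound, we show that an embedded type-1 blow-up of a monotone torus is a closed torus or the round cylinder, and that the cylinder cannot occur in the Hamiltonian class of the Clifford torus.
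\end{abstract}

\maketitle

\section{Introduction}
Consider a closed, connected, oriented Lagrangian immersion $F_0:L\to\C^n$ and the maximal smooth solution $F:L\times[0,T)\to\C^n$ of
\begin{equation}\tag{MCF}
\frac{d}{dt}F=\Hv,\qquad F(\cdot,0)=F_0 .
\end{equation}
The images $L_t$ are Lagrangian. We write $\theta$ for the multivalued Lagrangian angle, so that $\Hv=J\nabla\theta$. The mean curvature form is $H=d\theta$, and $\lambda=\frac12\omega(x,\cdot)$ is the Liouville form.

The singularity at time $T$ is of \emph{type 1} if $|A|^2\le C/(T-t)$, and of \emph{type 2} otherwise. In the first case $F_t$ converges to a continuous map $F_T$, with
\begin{equation}\label{speed}
|F_t-F_T|\le C\sqrt{T-t}.
\end{equation}
We call $S=F_T(L)$ the \emph{limit set}. A point $p\in S$ is \emph{singular} if the curvature is unbounded in each of its neighbourhoods. By Huisken's monotonicity formula \cite{Hu}, for $p\in S$ and $t_j\to T$ a subsequence of
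\[
(2(T-t_j))^{-1/2}(L_{t_j}-p)
\]
converges smoothly to a properly immersed, possibly disconnected \emph{self-shrinker} $\Sigma$, that is, to a solution of $\Hv=-x^\perp$. Such a \emph{blow-up} is called \emph{embedded} if the limit immersion is injective; in particular it then has multiplicity one. The basic examples in $\C^2$ are the Clifford torus $S^1\times S^1$ and the \emph{round cylinders}, which are the unitary images of $S^1\times\R$.

The submanifold $L_0$ is \emph{monotone} with constant $\eps>0$ if $[H]=\eps[\lambda]$. Equivalently, the Maslov index and the area of disks are related by $\mu=\frac\eps\pi\omega$. Groh, Schwarz, Smoczyk and Zehmisch \cite{GSSZ} began the study of the flow in this class. They showed that $L_t$ is monotone with constant
\begin{equation}\label{epst}
\eps_t=(1/\eps-t)^{-1},
\end{equation}
that $T\le1/\eps$ if the flow stays embedded, and that an embedded type-1 singularity can occur only at $T=1/\eps$. This is the time at which the areas of all holomorphic disks reach zero. Their paper leaves two problems open.

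\smallskip
{\sl Which monotone Lagrangians develop a type-1 singularity? When one forms, do the families of holomorphic disks decide whether $L_t$ shrinks to a point with a compact blow-up?}
\smallskip

The known results on the first problem assume a circle symmetry. Certain equivariant tori shrink to a point \cite{GSSZ}, and tori in a round sphere are treated in \cite{CLM}. Equivariant Chekanov tori can collapse to a circle; see the discussion of Groh's thesis in \cite{GSSZ}, and \cite{Lo}. On the other hand, Neves \cite{Ne} proved that singularities before time $1/\eps$ are modelled on special Lagrangian cones and that they do occur. Evans, Lotay and Schulze \cite{ELS} proved that the Clifford torus is unstable under arbitrarily small Hamiltonian perturbations.

Our answer to the first problem uses the entropy of Colding and Minicozzi \cite{CM},
\[
\Ent(L)=\sup_{x_0\in\C^n,\ \tau>0}\ (4\pi\tau)^{-n/2}\int_Le^{-|x-x_0|^2/4\tau}.
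\]
It does not increase along the flow. Its value is $\sqrt{2\pi/e}\approx1.52$ for a round cylinder and $2\pi/e\approx2.31$ for the Clifford torus in $\C^2$. A double point forces $\Ent\ge2$. Hence a closed oriented Lagrangian surface with $\Ent<2$ is embedded, and therefore a torus.

\begin{theorem}\label{main}
Let $L_0\subset\C^2$ be a monotone Lagrangian torus with constant $\eps$ and $\Ent(L_0)<2$. Then the flow stays embedded, $T=1/\eps$, and the singularity is of type 1. Exactly one of the following holds.
\begin{itemize}
\item[(a)] $S$ is a point, and the rescaled flow converges smoothly to an embedded self-shrinking torus that is Hamiltonian isotopic to a dilate of $L_0$.
\item[(b)] $S$ is a simple closed curve, and every blow-up at every point of $S$ is a round cylinder. In this case $L_0$ is exotic: it is not Hamiltonian isotopic to a dilate of the Clifford torus.
\end{itemize}
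\end{theorem}

The equality $T=1/\eps$ can also be deduced from \cite[Theorem A]{Ne}. The new assertions concern the critical time itself, which is not covered there. The theorem may be compared with the theory of hypersurfaces of low entropy \cite{CIMW,BW}. A hypersurface can pinch along one cylindrical neck and stay smooth elsewhere. Here the holomorphic disks force the whole torus to disappear at once.

For the second problem we use the disk counts of Eliashberg and Polterovich \cite{EP}. Let $L\subset\C^n$ be an embedded monotone torus and $e\in H_1(L;\Z)$ a class of Maslov index $2$. We denote by $n_e$ the algebraic number of holomorphic disks with boundary class $e$ through a point of $L$ (see Section \ref{sec disks}). If $n_e\ne0$, then $L$ has an $e$-quasi-filling in the sense of \cite{GSSZ}.

\begin{definition}
$L$ has \emph{full rank} if the classes with $n_e\neq0$ span $H_1(L;\mathbb Q)$.
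\end{definition}

The Clifford torus has $n_e=\pm1$ for its $n$ defining circles and $n_e=0$ otherwise \cite{Cho}. So its whole Hamiltonian class has full rank. The Chekanov torus in $\C^2$ has a single class with $n_e\ne0$. The next two theorems need no entropy bound.

\begin{theorem}\label{blowup}
Suppose the flow of a monotone torus $L_0\subset\C^2$ stays embedded and is of type 1, and that some blow-up $\Sigma$ at a singular point is embedded. Then either $\Sigma$ is closed and conclusion {\rm(a)} of Theorem \ref{main} holds, or $\Sigma$ is a round cylinder and $n_e\ne0$ for at most one class $e$. In particular {\rm(a)} holds in the Hamiltonian class of the Clifford torus.

If there is an embedded blow-up at every point of $S$, then {\rm(a)} or {\rm(b)} holds.
\end{theorem}

In higher dimensions we obtain the corresponding statement under a uniform form of embeddedness. Let $\varrho(L)$ be the normal injectivity radius.

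\begin{theorem}\label{diam}
An embedded monotone torus $L_0\subset\C^n$ of full rank satisfies
\[
\diam L_0\le\frac{C_n}{\eps\,\varrho(L_0)}.
\]
If $\varrho(L_t)\ge c\sqrt{T-t}$ along its flow for some $c>0$, then $T=1/\eps$ and conclusion {\rm(a)} holds.
\end{theorem}

Finally, the hypothesis of Theorem \ref{main} can be met and cannot be relaxed. Let $\mathcal C$ be the class of tori $L=-L$ in $\C^2$ that are Hamiltonian isotopic to a dilate of the Clifford torus.

\begin{theorem}\label{sharp}
Let $\delta>0$.
\begin{itemize}
\item[(i)] There are Chekanov tori of entropy less than $\sqrt{2\pi/e}+\delta$.
\item[(ii)] There is a torus in $\mathcal C$ of entropy less than $2+\delta$ whose flow develops a type-2 singularity.
\item[(iii)] The infimum of the entropy on $\mathcal C$ is exactly $2$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not know whether case (a) occurs at all below entropy $2$. It does not if the Clifford torus is the only embedded Lagrangian self-shrinking torus in $\C^2$. That question \cite{CL,Lee} is not settled here; its analogue in $\C P^2$ was recently settled in \cite{LMY}. A positive answer would also remove the symmetry assumption from (iii).
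\end{remark}

Section \ref{sec disks} collects what we need about holomorphic disks and contains the proof of Theorem \ref{diam}. In Section \ref{sec blow} we classify embedded blow-ups and prove Theorem \ref{blowup}. Theorem \ref{main} is proved in Section \ref{sec ent} and Theorem \ref{sharp} in Section \ref{sec ex}.

\section{Holomorphic disks and the size of monotone tori}\label{sec disks}

\subsection{Disks of Maslov index two}
Let $L\subset\C^n$ be an embedded monotone torus. Disks of Maslov index $2$ have area $2\pi/\eps$. This is the least positive area, so they do not bubble. For a generic compatible almost complex structure, the space $M_e$ of holomorphic disks in the class $e$ with one marked boundary point is a closed oriented $n$-manifold. The number $n_e$ is the degree of the evaluation map $M_e\to L$. It is invariant under Hamiltonian isotopies and dilations \cite{EP,Cho}. The tori $\sqrt{\eps_t}\,L_t$ have constant Liouville class, so $n_e$ is constant along an embedded flow.

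We use two further known facts. Both hold for the standard complex structure, the first one by Gromov compactness.

\begin{itemize}
\item[(D1)] Every point of $L$ lies on the boundary of a holomorphic disk of Maslov index $2$. This is the uniruling theorem of Biran and Cornea \cite[Theorem 1.2.2]{BC} for displaceable monotone tori. If $n_e\neq0$, the disk can be taken in the class $e$.
\item[(D2)] Call $L$ \emph{$r$-flat} at $x\in L$ if $L\cap B_r(x)$ is connected and $|A|\le1/(10r)$ on it. Then a nonconstant holomorphic disk whose boundary passes through $x$ has area at least $c_nr^2$ in $B_r(x)$. This is the boundary monotonicity inequality \cite{Si}. It holds uniformly for almost complex structures near the standard one.
\end{itemize}

Suppose the boundary of a disk of area $a$ passes through $x$ and reaches distance $d$ from $x$. Suppose also that $L$ is $r$-flat at all its points within distance $d$ of $x$. Apply (D2) at boundary points at distances $0,2r,4r,\dots$ from $x$. The balls are disjoint, so
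\begin{equation}\label{short}
d\le\frac{2a}{c_nr}.
\end{equation}

\subsection{Flat points of the flow}
Put
\[
\Theta(p,t)=(4\pi(T-t))^{-n/2}\int_{L_t}e^{-|x-p|^2/4(T-t)}.
\]
This decreases to a limit $\Theta(p)$ as $t\to T$. White's local regularity theorem \cite{W1} provides $\eta>0$ such that a smooth proper flow has interior curvature bounds wherever its Gaussian ratios are below $1+\eta$. In particular, if $p\in S$ and $\Theta(p)<1+\eta$, then near $p$ the flow consists of one sheet, which is smooth up to time $T$.

On a self-shrinker we write $\cL=\Delta-\langle x^T,\nabla\,\cdot\,\rangle$. This operator is symmetric for the weight $e^{-|x|^2/2}$. In the Lagrangian case we have
\begin{equation}\label{ids}
\nabla\theta=(Jx)^T,\qquad \cL\theta=0,\qquad \cL x=-x .
\end{equation}
The following lemma is a version of \cite[Theorem 1.9]{GSSZ} without a growth assumption on $\theta$.

\begin{lemma}\label{exact}
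A properly embedded Lagrangian self-shrinker of finite entropy on which $H$ is exact is a plane.
\end{lemma}

\begin{proof}
For a cut-off function $\chi$, the equation $\cL\theta=0$ gives
\[
\int\chi\frac{|\nabla\theta|^2}{1+\theta^2}\,e^{-|x|^2/2}
=-\int\arctan\theta\,\langle\nabla\theta,\nabla\chi\rangle\,e^{-|x|^2/2}.
\]
Since $|\nabla\theta|\le|x|$, the right side tends to zero as $\chi\to1$. Hence $x^\perp=0$, and a smooth embedded cone is a plane.
\end{proof}

\begin{lemma}\label{noflat}
Suppose the flow of a monotone torus in $\C^n$ stays embedded, is of type 1, and has an embedded blow-up at a singular point. Then $T=1/\eps$, and $\Theta(p)\ge1+\eta$ for all $p\in S$.
\end{lemma}

\begin{proof}
The first claim is \cite[Theorem 1.11]{GSSZ}; we recall why it holds. We have $T\le1/\eps$. If $T<1/\eps$, the monotonicity constants $2(T-t_j)\eps_{t_j}$ of the rescaled tori tend to zero. Then $H$ is exact on the blow-up, which is a plane by Lemma \ref{exact}. By White's theorem the point is not singular.

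If $\Theta(p)<1+\eta$, there is a fixed $r>0$ such that $L_t$ is $r$-flat at some point for all $t$ near $T$. Now (D1) and (D2) give $2\pi(T-t)\ge c_nr^2$, which fails as $t\to T$.
\end{proof}

\begin{lemma}\label{closed}
In the situation of Lemma \ref{noflat}, if one blow-up is closed and embedded, then conclusion {\rm(a)} holds.
\end{lemma}

\begin{proof}
Since $L$ is connected, the rescaled tori converge globally along the given sequence. Thus $S$ is a point. Schulze's uniqueness theorem for closed embedded tangent flows \cite{Sch} gives convergence of the whole rescaled flow. The rescaled tori and their limit all have monotonicity constant $2$. So the tori are eventually graphs of exact forms in a Weinstein neighbourhood of the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diam}]
Choose independent classes $e_1,\dots,e_n$ with $n_{e_k}\ne0$, and a generic almost complex structure near the standard one. The torus $L=L_0$ is everywhere $r$-flat with $r$ a dimensional multiple of $\varrho(L)$. By \eqref{short}, the boundaries of all disks of Maslov index $2$ have diameter at most $d=C/(\eps\varrho(L))$.

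Fix $x\in L$ and identify $L$ with the group $\R^n/\Z^n$. Then $H_*(L)=\Lambda^*H_1(L)$ under the Pontryagin product. We construct closed oriented $k$-manifolds $Z_k$ and maps $g_k:Z_k\to L\cap\overline B_{2kd}(x)$ with
\[
(g_k)_*[Z_k]=\pm\, n_{e_1}\cdots n_{e_k}\;e_1\wedge\dots\wedge e_k .
\]
Start with $Z_0=\{x\}$. Given $g_k$, write $e=e_{k+1}$ and perturb $g_k$ by less than $d$ to make it transverse to the evaluation map. The fibre product
\[
Z'=\{(z,[u])\in Z_k\times M_e:\ g_k(z)=u(1)\}
\]
is a closed oriented $k$-manifold of degree $\pm n_e$ over $Z_k$. The group of automorphisms of the disk fixing $1$ is contractible, so we can choose representatives $u$ continuously. Put
\[
Z_{k+1}=Z'\times S^1,\qquad g_{k+1}(z,[u],\zeta)=u(\zeta).
\]
A map into a torus is determined up to homotopy by its effect on $H_1$. Hence $g_{k+1}$ is homotopic to the sum of $g_k(z)$ and a fixed loop in the class $e$. This gives the required homology class.

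The map $g_n$ has nonzero degree and is therefore onto. So $\diam L\le2nd$.

If $\varrho(L_t)\ge c\sqrt{T-t}$, the flow is of type 1 and all its blow-ups are embedded. By Lemma \ref{noflat} we have $\eps_t=1/(T-t)$. Therefore $\diam L_t\le C\sqrt{T-t}$, and Lemma \ref{closed} applies.
\end{proof}

\section{Embedded type-1 blow-ups in $\C^2$}\label{sec blow}

In this section $L_t\subset\C^2$ is a flow as in Lemma \ref{noflat}. We allow the centres of the rescalings to move.

\begin{proposition}\label{class}
Let $p_j\in S$. Suppose parabolic rescalings of the flow about $(p_j,T)$, by factors tending to infinity, converge to $\Sigma_t=\sqrt{-2t}\,\Sigma$, where $\Sigma$ is an embedded self-shrinker. Then $\Sigma$ is a closed torus or a round cylinder.
\end{proposition}

The proof has three steps. Each end of $\Sigma$ is conical or tubular. The disks rule out conical ends. An index count then deals with the tubular ones.

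\subsection{The ends}
The surface $\Sigma$ has finite entropy and bounded curvature. Thus $|x^\perp|=|\Hv|\le C_0$ for some $C_0$, and $|x|$ has no critical points outside $\overline B_{C_0}$. So $\Sigma\setminus B_{2C_0}$ is a finite union of ends $E\cong S^1\times[0,\infty)$.

We recall from \cite{AL} that a connected, properly immersed self-shrinking curve is either a line or a closed curve with nowhere vanishing curvature. The only embedded closed one is the unit circle.

An end $E$ is \emph{conical} if it is smoothly asymptotic to the cone over a closed immersed curve in $S^3$. It is \emph{tubular}, with axis the unit vector $v$, if every sequence $\rho_j\to\infty$ has a subsequence along which $E-\rho_jv$ converges smoothly to $\Gamma\times\R v$. Here $\Gamma\subset(\C v)^\perp$ is a closed self-shrinking curve, possibly multiply covered.

\begin{lemma}\label{ends}
Each end is either tubular and at bounded distance from the ray $\R_+v$, or conical with real analytic link.
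\end{lemma}

\begin{proof}
Let $\varphi_\sigma$ be the flow of $x^T$ on $\Sigma$. The curves $e^{-\sigma}\varphi_\sigma(y)$, with $e^{-\sigma}=\sqrt{-2t}$, are the normal trajectories of $\Sigma_t$. Their $\sigma$-derivative is $-e^{-\sigma}x^\perp$. Hence they converge to points $q(y)$ with
\begin{equation}\label{q}
|q(y)-y|\le C_0,\qquad q(\varphi_\sigma(y))=e^\sigma q(y).
\end{equation}
Fix $y\in E$. The translates $\Sigma-e^\sigma q(y)$ are the rescalings of $\Sigma_t$ about $(q(y),0)$. As $\sigma\to\infty$ they subconverge smoothly to Lagrangian self-shrinkers. Since $x^\perp$ is bounded on $\Sigma$, the vector $q(y)\ne0$ is tangent to these limits. The component through the limit of $\varphi_\sigma(y)$ is therefore $\Gamma\times\R q(y)$, where $\Gamma\subset(\C q(y))^\perp$ is a line or a closed self-shrinking curve.

Suppose $\Gamma$ is closed for some $y$ and some sequence. Then a sequence of circles $E\cap\partial B_{\rho_j}$, $\rho_j\to\infty$, has bounded diameter. Every flow line in $E$ meets these circles. By \eqref{q}, the direction $v=q/|q|$ is constant on $E$, and $E$ lies within distance $C_0$ of $\R_+v$. So no limit curve is a line, and $E$ is tubular.

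Otherwise all these components are planes. Fix $y\in E$ and $K\gg C_0$. For some large $\sigma$, the component $U$ of $\Sigma\cap B_K(e^\sigma q(y))$ containing $\varphi_\sigma(y)$ is as close to a flat disk as we wish. Points move by at most $C_0$ during the time interval $[-\frac12,0)$. Hence the evolution of $U$ alone is a proper flow in the concentric ball of radius $K-C_0$. By the localized monotonicity formula and White's theorem, its curvature stays bounded up to $t=0$ on the trajectories starting near $\varphi_\sigma(y)$.

The flow lines in $E$ form a compact family, so $|A|\le C/|x|$ on $E$. Thus $\sqrt{-2t}\,E$ converges smoothly away from the origin to an immersed cone. This cone is real analytic, because smooth solutions of the graphical mean curvature flow system are analytic in the space variables \cite{Fr}.
\end{proof}

\begin{lemma}\label{nocone}
$\Sigma$ has no conical end.
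\end{lemma}

\begin{proof}
We use Khan's extension \cite[Theorem 1.1]{Kh} of Wang's uniqueness theorem \cite{Wa}. It states that connected self-shrinking ends which are smoothly asymptotic to the same immersed cone, with any multiplicities, can be reparametrized to have multiplicity one, and then coincide. Since $\Sigma$ is embedded, its conical ends have distinct links, each traversed once.

The links are analytic, so they have finitely many crossings. If there is a conical end, we can thus choose a point $q\ne0$ of its cone that is covered only once and lies on no axis of a tubular end. Near $q$ the flow $\Sigma_t$ is a single sheet, smooth up to $t=0$. Its Gaussian ratio about $(q,0)$ is therefore below $1+\eta$ at some time $t_0<0$.

By \eqref{speed} there are points $p_j'\in S$ whose rescaled positions converge to $q$. Convergence at time $t_0$ and monotonicity give $\Theta(p_j')<1+\eta$ for large $j$. This contradicts Lemma \ref{noflat}.
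\end{proof}

\subsection{Annuli with tubular ends}
The next argument is modelled on Hopf's index count for spheres of constant mean curvature. For closed tori, the absence of zeros of $d\theta$ was used by Chen and Ma \cite{ChM}.

\begin{lemma}\label{annulus}
A properly immersed Lagrangian self-shrinking annulus $\Sigma'\subset\C^2$ with two tubular ends is the product of a closed curve and a line.
\end{lemma}

\begin{proof}
Since $\cL\theta=0$, the zeros of $d\theta$ are isolated and have negative index. Far out on each end, $d\theta$ does not vanish on the tangents of the cross-sections. The indices therefore add up to $\chi(\Sigma')=0$. Hence $d\theta$ has no zeros, and $x^\perp\neq0$ everywhere.

Let $\tau$ be a unit tangent field in $\ker d\theta$ and put $\nu=J\tau$. By \eqref{ids} we have $\langle x,\nu\rangle=0$. So $\nu$ is the unit normal of the hyperplane $\R x\oplus T_x\Sigma'$, and the quadratic form
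\[
Q=\langle A,\nu\rangle
\]
is trace-free. Away from its zeros, the eigenline of its positive eigenvalue defines a line field $\mathcal D$. Up to homotopy, $\mathcal D$ does not depend on the metric used to diagonalize $Q$.

We compute indices in projective charts. Let $(\zeta,r,w)\in\R^2\times\R\times\R$ be orthonormal linear coordinates. Where $r>0$ and $\nu_w\ne0$, the map $y=\zeta/r$ is a local diffeomorphism of $\Sigma'$. Write $x=r\,(y,1,g(y))$ and differentiate once and twice. Pairing with $\nu$ gives
\begin{equation}\label{chart}
P:=\nabla g=-\nu_\zeta/\nu_w,\qquad \nabla^2g=Q/(r\nu_w).
\end{equation}

If $\Sigma'$ lies in a hyperplane $\nu_0^\perp$, then $J\nu_0$ is everywhere tangent and we are done. Assume that it does not.

\emph{Zeros of $Q$.} Let $Q(x_0)=0$ and take $w=\langle\nu(x_0),x\rangle$. This function solves $\cL w=-w$ and vanishes at $x_0$ to some finite order $k\ge3$. Its leading term is a harmonic polynomial of degree $k$. The same then holds for $g=w/r$, up to a linear change of variables. By \eqref{chart}, the zero is isolated and $\mathcal D$ has index $1-k/2<0$ there. It also follows that, in any chart, $P$ is an open map with discrete fibres. It reverses orientation away from the zeros of $Q$.

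\emph{The ends.} On an end with axis $v$, take $r=\langle x,v\rangle$, $w=\langle x,Jv\rangle$ and $\zeta\in(\C v)^\perp$. At infinity $\zeta$ is bounded and $\tau\to\pm v$. So the chart is valid far out, and both $y$ and $P$ tend to zero. Orient the end by $y$.

Choose a large $R$ such that $P\ne0$ on the circle $c_0=\{r=R\}$. Choose $0<\delta<\min_{c_0}|P|$ different from the values of $|P|$ at the zeros of $Q$. Let $U$ be the unbounded component of $\{r>R,\ |P|<\delta\}$. Since $|P|$ has no local maximum, no component of $\partial U$ bounds a disk in the end. Thus $c=\partial U$ is a single circle, isotopic to $c_0$. Give both circles the orientation that has the unbounded side on the left.

The curve $P\circ c$ runs clockwise around the circle of radius $\delta$, say $d\ge1$ times. Let $\kappa$ be the turning number of $y\circ c$, which equals that of $y\circ c_0$. We claim that $\kappa\geq1$. The maximum of $|y|$ on $\{r\ge R\}$ is attained on $c_0$. At a maximum point the image of the unbounded side lies towards the origin, so $y\circ c_0$ has positive curvature there. For large $R$ the curvature of $y\circ c_0=\zeta/R$ never vanishes, because the end is tubular. This proves the claim.

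In complex notation, $\nabla^2g$ acts along $c$ as $\xi\mapsto a\xi+b\bar\xi$ with $a$ real and $|a|<|b|$. It maps the tangent of $y\circ c$ to the tangent of $P\circ c$. Hence $b$ has winding number $\kappa-d$. The positive eigenline has angle $\frac12\arg b$, so it makes $-(\kappa+d)/2$ turns relative to the tangent of $c$. If we replace $U$ by a disk, then $\mathcal D$ extends over it with one singularity, of index
\[
1-\frac{\kappa+d}2\le0 .
\]

Doing this at both ends gives a line field on $S^2$ with finitely many singularities, all of non-positive index. This contradicts the Poincar\'e--Hopf theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{class}]
A compact component of $\Sigma$ is the limit of all of $L$, and then $\Sigma$ is a torus. Otherwise let $\Sigma'$ be any component. By Lemmas \ref{ends} and \ref{nocone} its ends are tubular. For large $R$ the boundary circles of $\Sigma'\cap\overline B_R$ therefore have nonzero Maslov index. By smooth convergence this surface embeds in the torus $L$ with all boundary circles essential. So it is an annulus. By Lemma \ref{annulus} and embeddedness, $\Sigma'$ is a round cylinder.

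It remains to see that any two round cylinders meet. The one with axis $v_i$ is
\[
\{\langle x,Jv_i\rangle=0,\ \ |x|^2-\langle x,v_i\rangle^2=1\}.
\]
We may assume $v_1\ne\pm v_2$. Take a unit vector $x$ orthogonal to $Jv_1$, $Jv_2$ and $v_1-v_2$. Then $\langle x,v_1\rangle=\langle x,v_2\rangle\in(-1,1)$, and a multiple of $x$ lies on both cylinders. Hence $\Sigma$ is connected.
\end{proof}

\subsection{The limit set}

\begin{proof}[Proof of Theorem \ref{blowup}]
Apply Proposition \ref{class}. If $\Sigma$ is closed, use Lemma \ref{closed}. Suppose $\Sigma$ is a cylinder. The rescaled tori are then $r_0$-flat, for a fixed $r_0$, on larger and larger balls, and their disks of Maslov index $2$ have area $\pi$. Fix a point near the central circle. By \eqref{short}, the boundary of any such disk through this point stays in a bounded cylindrical piece. Its class is a multiple of the class of the circle, and the Maslov index determines the multiple. By (D1), $n_e=0$ for all other classes.

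Now assume that there is an embedded blow-up at every point of $S$ and that (a) fails. These blow-ups are then cylinders, so $L_0$ is exotic and $\Theta\equiv\Theta_0=\sqrt{2\pi/e}$ on $S$. By Dini's theorem, $\Theta(\cdot,t)\to\Theta_0$ uniformly on $S$.

Consider any limit of rescalings about points $(p_j,T)$ with $p_j\in S$. Its Gaussian ratio about the origin of space-time equals $\Theta_0$ at all times, so it is self-similar. Its ratios about any other point tend to $\Theta_0<2$ as $t\to-\infty$, so it is embedded. It is not closed, for otherwise $S$ would be a point and Lemma \ref{closed} would give (a). By Proposition \ref{class} it is a shrinking round cylinder.

By \eqref{speed}, the rescalings of $S$ converge locally in the Hausdorff sense to the axis of this cylinder. The centres and scales were arbitrary. Hence, at all small scales, $S$ is uniformly as close to a line as we wish. By Reifenberg's theorem \cite{Re}, $S$ is a topological $1$-manifold without boundary. It is compact and connected, so it is a simple closed curve.
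\end{proof}

\section{Flows of entropy less than two}\label{sec ent}

\begin{lemma}\label{ancient}
Let $M_t\subset\C^2$, $t\le0$, be a smooth, proper Lagrangian mean curvature flow with $\sup_t\Ent(M_t)<2$ on which $H$ is exact. Then $M_t$ is a static plane.
\end{lemma}

\begin{proof}
A tangent flow at $-\infty$ is a self-similar integral Brakke flow. Its slice $V$ at time $-\frac12$ is stationary for the Gaussian area and has entropy less than $2$. By White \cite{W2}, the varifold $V$ and its iterated tangent cones have no boundary mod $2$.

Let $\mathbf C$ be a tangent cone of $V$. A tangent cone of $\mathbf C$ at a nonzero point consists of $k$ half-planes, counted with multiplicity. Here $k$ is even and $k/2<2$, so this cone is a plane. By Allard's theorem the link of $\mathbf C$ is a union of great circles. As its density is below $2$, the cone $\mathbf C$ is a plane of multiplicity one. By Allard's theorem again, $V$ is smooth and embedded.

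By \cite{W1} the convergence to $V$ is smooth. So $V$ is Lagrangian and $H$ is exact on it. By Lemma \ref{exact}, $V$ is a plane. All Gaussian ratios of $M_t$ about its own points therefore equal $1$, and the equality case of the monotonicity formula shows that $M_t$ is a plane.
\end{proof}

\begin{proposition}\label{curv}
For each $E<2$ there is a constant $C_E$ such that the flow of any monotone torus in $\C^2$ with $\Ent(L_0)\le E$ satisfies
\[
|A|^2\le\frac{C_E}{\min\{t,\ 1/\eps-t\}}\qquad\text{for }0<t<T .
\]
\end{proposition}

\begin{proof}
Such flows stay embedded, so $T\le1/\eps$. Normalize $\eps=1$ and put $m(t)=\min\{t,1-t\}$. If the estimate fails, there are flows and points $(x_j,t_j)$ at which $m|A|^2$ attains its maximum over the time interval $[0,t_j]$, with
\[
m(t_j)K_j^2\to\infty,\qquad K_j=|A|(x_j,t_j).
\]
On $[t_j/2,t_j]$ we have $|A|^2\le2K_j^2$. Rescale by $K_j$ about $(x_j,t_j)$. A subsequence converges smoothly to an ancient Lagrangian flow $M_t$, $t\leq0$, of entropy at most $E$, with $|A|(0,0)=1$.

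By \eqref{epst}, the $j$-th rescaled flow has monotonicity constant
\[
\bigl(K_j^2(1-t_j)-t\bigr)^{-1}
\]
at time $t$, and this tends to zero. Any loop in $M_t$ is a smooth limit of loops in the rescaled tori, along which $\int\lambda$ stays bounded. Hence $\int H=0$ on the loop. By Lemma \ref{ancient}, $M_t$ is flat, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The flow stays embedded and $T\le1/\eps$. The curvature blows up at $T$, so Proposition \ref{curv} gives both $T=1/\eps$ and the type-1 bound. Every blow-up has entropy less than $2$ and is thus embedded. Now apply the last statement of Theorem \ref{blowup}.
\end{proof}

\section{Sharpness of the entropy bound}\label{sec ex}

\subsection{Equivariant examples}
A curve $\gamma\subset\C^*$ generates the Lagrangian surface
\[
L(\gamma)=\{(z\cos\psi,\ z\sin\psi):\ z\in\gamma,\ \psi\in S^1\}.
\]
An embedded closed curve in an open half-plane gives a Chekanov torus. An embedded starshaped curve with $\gamma=-\gamma$ gives a torus in $\mathcal C$, since it can be deformed to a circle through such curves with constant enclosed area.

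\begin{proof}[Proof of Theorem \ref{sharp}\,{\rm(i)} and {\rm(ii)}]
(i) Take $\gamma_k=\{|z-k|=1\}$ and let $k\to\infty$. Near any of their points the tori converge smoothly, after rigid motions, to a round cylinder. Their area in a ball of radius $\rho$ is at most $C\min\{\rho,\rho^2\}$. So large scales contribute little, and the entropy tends to that of the cylinder.

\smallskip
(ii) \emph{The curves.} Put $R_k=e^k$. We choose $\alpha=\alpha_k:[1,R_k]\to[0,\pi/2]$, smooth with $\alpha'<0$ in the interior, such that the arc $x+iy=re^{i\alpha(r)}$ has the following properties.
\begin{itemize}
\item For $r\le k$ it lies on the hyperbola $y^2-x^2=1$.
\item For $k\le r\le R_k/2$ it satisfies $|r\alpha'|\le C/k$.
\item For $r\ge R_k/2$ it lies on the grim reaper $x=R_k+\log\cos y$.
\end{itemize}
This is possible because the middle interval has logarithmic length about $k$, and $r\alpha'=O(k^{-2})$ at its endpoints. Reflection in the two axes gives a smooth starshaped curve $\gamma_k=-\gamma_k$. The torus $L_k=L(\gamma_k)\in\mathcal C$ is the union of the two sheets
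\[
\Phi_\pm(\xi)=e^{\pm i\alpha(|\xi|)}\xi,\qquad \xi\in\R^2,\quad 1\le|\xi|\le R_k .
\]

\emph{The entropy.} We show that $\limsup\Ent(L_k)\le2$. For $K\ge2$, divide $L_k$ into the neck $\{r\le K\}$, the rim $\{r\ge R_k-K\}$ and the middle part.

On the middle part $0\le\alpha\le\pi/3$, so
\[
|\Phi_\pm(\xi)-\Phi_\pm(\xi')|^2\ge\tfrac12|\xi-\xi'|^2 .
\]
Moreover $\sup|r\alpha'|\to0$ there as $K,k\to\infty$. After any translations and dilations, each sheet therefore subconverges to a subset of a plane, with area element tending to $1$. By dominated convergence, each sheet has entropy at most $1+o(1)$.

The part $\{r\le k\}$ lies in a fixed minimal surface asymptotic to two planes, which has entropy $2$. Near the rim, $L_k$ converges smoothly after rigid motions to the product of the grim reaper and a line. That surface has entropy $2$ by the monotonicity formula. These descriptions also give uniform bounds for the area ratios of $L_k$.

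Take any centres $x_k$ and scales $\rho_k$, and pass to a subsequence. If $\rho_k$ is bounded and $x_k$ stays at bounded distance from one of the circles $\{r=1\}$ or $\{r=R_k\}$, the two models bound the upper limit of the Gaussian integrals by $2$. In all other cases the neck and the rim contribute $o(1)$ for fixed $K$. Indeed, either $\rho_k$ is bounded and they are far from $x_k$, or $\rho_k\to\infty$ and we use that their area in balls of radius $\rho\geq1$ is at most $C_K\rho$. Letting $K\to\infty$ gives the bound $2$ again.

\emph{The singularity.} Fix $k$ with $\Ent(L_k)<\min\{2+\delta,2\pi/e\}$, and suppose its flow is of type 1. The profile curves stay symmetric and starshaped, and $0\in S$ by \cite[Theorem 1.14]{GSSZ}. At a point closest to the origin we have $|A|\ge1/r$. So the rescaled profile curves stay away from $0$, and they subconverge to complete self-similar profiles in $\C^*$.

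Let $\beta$ be the angle between $z$ and the normal of such a profile. The quantity $r^2e^{-r^2/2}\cos\beta$ is constant \cite{An,GSSZ}, and it is nonzero since the profile is not a line through $0$. Hence the profile is bounded, and it is closed by the area bound. It is then the limit of the whole curve, so it is a $\pi$-periodic polar graph $r(\phi)$. By Lemma \ref{period} below it is a circle. The blow-up is thus the Clifford torus, whose entropy $2\pi/e$ is too large.
\end{proof}

The range in the next lemma is the one in Anciaux's classification \cite{An}. We include a proof because we need both strict inequalities.

\begin{lemma}\label{period}
If a self-similar profile $r(\phi)$ is not constant, then its least period lies in $(\pi/2,\pi)$.
\end{lemma}

\begin{proof}
Put $\sigma=\log(r^2/2)$ and $W(\sigma)=2(e^\sigma-1-\sigma)$. The first integral reads $\sigma'^2=4(e^{E-W}-1)$ for some $E>0$. Let $\{W\le w\}=[\sigma_-,\sigma_+]$ have length $2t$, and put $m=\frac12\,dw/dt$. The period is
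\[
\int_0^E\frac{dw}{m\sqrt{e^{E-w}-1}},\qquad\text{whereas}\qquad
\int_0^E\frac{dw}{\sqrt{1-e^{-w}}\sqrt{e^{E-w}-1}}=\pi .
\]
So it suffices to show that $m^2/4<1-e^{-w}<m^2$.

Put $a=1-e^{\sigma_-}$ and $b=e^{\sigma_+}-1$. Then $2/m=1/a+1/b$. Thus $m$ is increasing and $m<2a$. Since $1-e^{-w}=1-(1-a)^2e^{2a}>a^2$, the first inequality follows.

From $e^{\sigma_\pm}=te^{\pm t}/\sinh t$ we get $m=t\bigl(1-(\coth t-1/t)^2\bigr)$. Hence $t(1-t^2/9)\le m\le t$ and $w\le t^2$. For $t^2\le2$ this gives
\[
1-e^{-w}\le\frac{t^2}{1+t^2/2}<t^2(1-t^2/9)^2\le m^2 .
\]
For $t^2\ge2$ we have $m\ge7\sqrt2/9>1$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{eigen}
Let $\Sigma=-\Sigma$ be an embedded Lagrangian self-shrinking torus in $\C^2$ on which $x\mapsto-x$ preserves the orientation. Unless $\Sigma$ is a unitary image of the Clifford torus, $-\cL$ has an even eigenfunction with eigenvalue in $(0,2)$.
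\end{lemma}

\begin{proof}
All integrals are taken with respect to the Gaussian probability measure on $\Sigma$. The function $u=e^{i\theta}$ is even. Put $u_0=\int u$ and $D=\int|x^T|^2$. We have
\[
\cL|x|^2=4-2|x|^2,\qquad \cL u=-|x^\perp|^2u .
\]
Hence $\int|x|^2=2$, $\int|x^\perp|^2u=0$ and $\int(|x|^2-2)u=i\int u\langle\nabla\theta,x^T\rangle$. The last two identities give
\[
2u_0=\int u\,\langle x^T,\ x^T-i\nabla\theta\rangle .
\]
Since $|x^T-i\nabla\theta|^2=|x|^2$, the Cauchy--Schwarz inequality yields $2|u_0|^2\le D$. Therefore
\[
\int|\nabla u|^2=2-D\le2\int|u-u_0|^2 .
\]
If the inequality is strict, the real or the imaginary part of $u-u_0$ is an even function of mean zero with Rayleigh quotient below $2$, and we are done.

Equality means that $ux^T=u_0(x^T+i\nabla\theta)$. At a maximum of $|x|$ this gives $u_0=0$, and hence $x^T\equiv0$. Then $\Sigma$ is minimal in a sphere, and $Jx$ is tangent to it. So it is the Hopf preimage of a great circle.
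\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\,{\rm(iii)}]
By (ii) the infimum is at most $2$. Suppose it is smaller. By Theorem \ref{main}, every torus in $\mathcal C$ of entropy below $2$ shrinks to the origin. Its blow-up belongs to $\mathcal C$ and has no larger entropy. So there is a minimizing sequence of self-shrinkers.

By Proposition \ref{curv} their curvatures are uniformly bounded. Their entropies stay away from $2$, so distinct sheets cannot approach each other, and $\varrho$ is bounded below. Theorem \ref{diam} bounds their diameters, and each of them meets the sphere $|x|^2=2$. Hence a subsequence converges smoothly to an embedded self-shrinker $\Sigma\in\mathcal C$ that attains the infimum. It is not a Clifford torus, since $2\pi/e>2$.

The symplectic involution $x\mapsto-x$ permutes the two basis classes of $H_1(\Sigma;\Z)$ with $n_e\ne0$. Suppose it exchanged them. It would then reverse the orientation. Having at most one fixed point, it would act freely, with a Klein bottle as quotient. But the deck transformation of that covering acts trivially on $H_1(\Sigma;\Z_2)$, a contradiction. So the involution preserves the orientation.

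Let $f$ be the eigenfunction from Lemma \ref{eigen}. The second variation of the Gaussian area in the direction $J\nabla f$ is a positive multiple of
\[
\int\bigl((\cL f)^2-2|\nabla f|^2\bigr)<0 ,
\]
see \cite{LZ}. The field $J\nabla f$ is orthogonal to translations by parity, and to $\Hv$ because $\cL\theta=0$. On a closed self-shrinker such a variation strictly lowers the entropy. This is \cite[Theorem 0.15]{CM}; see \cite{ALW,ChM} for higher codimension. The Hamiltonian flow of an even extension of $f$ therefore produces tori in $\mathcal C$ of smaller entropy than $\Sigma$, a contradiction.
\end{proof}

\end{document}
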